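\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\sharpETH}{\mathsf{\#ETH}}
\newcommand{\sharpSH}{\mathsf{\#SH}}
\newcommand{\sharpWone}{\mathsf{\#W[1]}}
\newcommand{\pClique}{\mathsf{\#Clique}}
\newcommand{\pSigned}{\mathsf{\#SignedSub}}
\newcommand{\pRestr}{\mathsf{\#RestrDefectMatch}}
\newcommand{\pDef}{\mathsf{\#PlanarDefectMatch}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\usat}{\mathrm{usat}}
\newcommand{\leqlin}{\leq_{\mathit{fpt}}^{\mathit{lin}}}
\newcommand{\Oh}{\mathcal{O}}

\title{Counting cliques with $2k$ unmatched vertices in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

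\begin{document}
\maketitle

\begin{abstract}
Curticapean proved that it is $\sharpWone$-hard to count the matchings of a planar graph that leave exactly $k$ vertices unmatched, and that an $n^{o(k/\log k)}$ time algorithm would refute $\sharpETH$. His proof builds on a substantial hardness theorem for perfect matchings in $k$-apex graphs.

We give a short proof that starts directly from counting cliques. It represents the vertices of a graph by curves in the plane, such that two curves cross an odd number of times exactly when their vertices are adjacent. The parameter merely doubles in this reduction, so the lower bound also improves: an $f(k)\cdot n^{o(k)}$ time algorithm for the matching problem would give one for counting $k$-cliques. The same bound follows for perfect matchings in $k$-apex graphs.
\end{abstract}

\section{Introduction}

Counting perfect matchings has been a model $\sharpP$-hard problem since the work of Valiant~\cite{Val79}. In statistical physics, it is studied as the \emph{dimer model}, which becomes the \emph{monomer-dimer model} once unmatched vertices, or \emph{defects}, are permitted. Planarity separates the two models:
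\begin{itemize}
\item Without defects, the FKT method~\cite{TF61,Kas67} solves the planar case in polynomial time.
\item With arbitrarily many defects, the planar case is $\sharpP$-hard~\cite{Jer87}.
\end{itemize}
The problem $\pDef$ lies between these extremes. Given a planar graph $G$ on $n$ vertices and a number $k$, it asks for the number of matchings in $G$ with exactly $k$ defects. Running the FKT method once for every possible set of defects takes $n^{k+\Oh(1)}$ time. The main theorem of Curticapean~\cite[Theorem~1]{Cur16} limits how much this can be improved: the problem is $\sharpWone$-hard, and it has no $n^{o(k/\log k)}$ time algorithm unless $\sharpETH$ fails. This paper gives a simpler proof of that theorem and removes the factor $\log k$.

\subsection{Parameterized counting problems}

The reference problem of parameterized counting~\cite{FG04} is $\pClique$, which asks for the number of $k$-cliques in an $n$-vertex graph. A problem is $\sharpWone$-hard if an oracle for it lets us solve $\pClique$ in time $f(k)\cdot n^{\Oh(1)}$, using only queries with parameter at most $g(k)$, for computable functions $f$ and $g$. If $g$ is linear, then lower bounds on the exponent of $n$ transfer as well.

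Such bounds were traditionally based on the hypothesis $\sharpETH$, which denies $2^{o(n)}$ time algorithms for counting the satisfying assignments of $n$-variable $3$-CNF formulas~\cite{DHMTW14}. As reported in~\cite{MIT26}, algorithms announced in October 2026 refute $\sharpETH$, and this makes statements conditional on it vacuously true. We make no use of these algorithms. We prove the implication of~\cite{Cur16} by an explicit reduction from $\pClique$, whose content does not depend on the status of $\sharpETH$. Section~\ref{sec:consequences} also derives a bound from a weaker hypothesis that remains open.

\subsection{The route through apex graphs}

A graph is \emph{$k$-apex} if it has $k$ vertices whose deletion leaves a planar graph. The only earlier hardness proof for $\pDef$ that we know of has two parts.
\begin{itemize}
\item Curticapean and Xia~\cite{CX15} prove hardness of counting perfect matchings in $k$-apex graphs. They pass from colored subgraphs to grid tilings, and they simulate the cells of a tiling by linear combinations of matchgates. Their lower bound, with its factor $\log k$, comes from a theorem of Marx~\cite{Marx10}.
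\item Curticapean~\cite{Cur16} uses inclusion-exclusion to trade the apices for defects that must avoid a given set. He then removes this restriction by attaching gadgets called \emph{rakes}. Their analysis involves a bivariate polynomial, a substitution into its truncation, and two truncated polynomial divisions.
\end{itemize}

\subsection{From $k$-cliques to $2k$ defects}

We bypass apex graphs and prove the following.

\begin{thm}\label{thm:main}
The $k$-cliques of an $n$-vertex graph can be counted in time $2^{k^2}\cdot n^{\Oh(1)}$ with an oracle that counts matchings with $2k$ defects in planar bipartite graphs on $n^{\Oh(1)}$ vertices.

Hence $\pDef$ is $\sharpWone$-hard. If it can be solved in time $f(k)\cdot n^{o(k)}$ for a computable function $f$, then $\pClique$ has an algorithm of the same kind, and $\sharpETH$ fails.
\end{thm}

The idea is as follows. Two crossing edges can be replaced by a planar gadget, at the price of a factor $-1$ for matchings that contain both edges. We let these signs carry the whole input. Given a graph $H$, we draw one long edge for each vertex of $H$, such that the parities of the crossing numbers form the adjacency matrix of $H$. Using a long edge costs two defects. Thus $2k$ defects select a set $S$ of $k$ vertices, and this set is counted with sign $(-1)^{|E(H[S])|}$. A single identity recovers the number of cliques from such signed counts. Finally, to confine defects to their intended places, it suffices to read off the top coefficient of a univariate polynomial.

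Several ingredients are known, and we prove each in the form we need. The crossing gadget is due to Cai and Gorenstein~\cite{CG14}. It is used in~\cite{CX15}, and again in~\cite{CX21}, where edges are bent so that its signs cancel in pairs and its negative weight is removed by the standard interpolation that we also use. Changing crossing parities by leading a curve around a vertex is classical in the theory around the Hanani--Tutte theorem~\cite{Tut70}. Jerrum and Meeks~\cite{JM17} proved that counting $k$-vertex induced subgraphs with an even number of edges is $\sharpWone$-hard. Our Lemma~\ref{lem:clique} is an explicit form of their reduction; see~\cite{CN24} for the general Fourier-analytic view. Rakes and the problem with restricted defects are from~\cite{Cur16}. Our contributions are the encoding of the input by crossing parities in this reduction, and the shorter analysis of rakes.

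\section{Preliminaries}

Let $[n]=\{1,\ldots,n\}$. All graphs are simple, and edges have weight $1$ unless we say otherwise.

\subsection{Matchings with defects}

As in~\cite{Cur16}, the set of defects of a matching $M$ is denoted by $\usat(M)$, and $\DM_d[G]$ is the set of matchings in $G$ with exactly $d$ defects. For a graph $G$ with edge-weights $w$ and a set $T\subseteq V(G)$ of \emph{terminals}, let
\[
D_d(G,T)=\sum_{\substack{M\in\DM_d[G]\\ \usat(M)\subseteq T}}\ \prod_{e\in M}w(e).
\]

\subsection{Techniques from parameterized counting}

The symbol $\leqlin$ stands for parameterized Turing reductions that increase the parameter at most linearly. We use univariate interpolation: the coefficients of a rational polynomial of degree at most $d$ can be computed in polynomial time from its values at $d+1$ points. The only other result needed for Theorem~\ref{thm:main} is the standard hardness of counting cliques.

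\begin{thm}[\cite{FG04,CHKX06,DHMTW14}]\label{thm:clique}
The problem $\pClique$ is $\sharpWone$-hard. If it can be solved in time $f(k)\cdot n^{o(k)}$ for a computable function $f$, then $\sharpETH$ fails.
\end{thm}

\section{Hardness of $\pDef$}

The proof of Theorem~\ref{thm:main} passes through two intermediate problems.

\begin{problem}
In $\pSigned$, we are given a graph $H$ and a parameter $k$, and we must compute
\[
Z_k(H)=\sum_{S\subseteq V(H),\ |S|=k}(-1)^{|E(H[S])|}.
\]
In $\pRestr$, we are given an unweighted planar graph $G$, a set $T\subseteq V(G)$ and a parameter $d$, and we must compute $D_d(G,T)$.
\end{problem}

Each of the next three subsections supplies one link of the chain
\[
\pClique\ \leqlin\ \pSigned\ \leqlin\ \pRestr\ \leqlin\ \pDef.
\]

\subsection{From $\pClique$ to $\pSigned$}

Let $H$ be a graph, let $k\geq2$, and let $P$ be the set of two-element subsets of $[k]$. For $F\subseteq P$, let $H_F$ be the graph on $V(H)\times[k]$ in which $(u,i)$ and $(v,j)$ are adjacent iff $uv\in E(H)$ and $ij\in F$.

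\begin{lem}\label{lem:clique}
The number of $k$-cliques in $H$ is
\[
\frac{1}{2^{|P|}\cdot k!}\ \sum_{F\subseteq P}(-1)^{|F|}\,Z_k(H_F).
\]
\end{lem}

\begin{proof}
Fix a set $S\subseteq V(H)\times[k]$ of size $k$. Let $e_{ij}$ count the edges of $H_P[S]$ between the layers $V(H)\times\{i\}$ and $V(H)\times\{j\}$. Then $S$ contributes
\[
\sum_{F\subseteq P}\ \prod_{ij\in F}\bigl(-(-1)^{e_{ij}}\bigr)=\prod_{ij\in P}\bigl(1-(-1)^{e_{ij}}\bigr)
\]
to the sum. This is $2^{|P|}$ if all $e_{ij}$ are odd, and $0$ otherwise. If all $e_{ij}$ are odd, then $S$ meets all $k$ layers, so it has the form $\{(v_1,1),\ldots,(v_k,k)\}$. For a set of this form, all $e_{ij}$ are odd iff $v_1,\ldots,v_k$ are pairwise adjacent in $H$. Every $k$-clique of $H$ gives $k!$ such sets.
\end{proof}

\subsection{From $\pSigned$ to $\pRestr$}

We first represent a graph by \emph{wires}, which are curves that run from left to right.

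\begin{lem}\label{lem:wires}
Given a graph $H$ on $[n]$, we can draw wires $1,\ldots,n$ in polynomial time, such that distinct wires $u$ and $v$ cross an odd number of times iff $uv\in E(H)$. There are at most $n^3$ crossings, and each involves just two wires.
\end{lem}

\begin{proof}
Start the wires in the order $1,\ldots,n$ from bottom to top. For $u=1,\ldots,n$ in turn, rearrange the wires that are still running so that the neighbors of $u$ lie below wire $u$ and the non-neighbors lie above it, and then end wire $u$. Each rearrangement takes at most $\binom n2$ swaps of consecutive wires, which we draw one after another. See Figure~\ref{fig}.

Let $u<v$. Wire $v$ starts above wire $u$, and each crossing between them reverses their order. Hence they cross an odd number of times iff wire $v$ is below wire $u$ when the latter ends. By construction, this happens iff $uv\in E(H)$.
\end{proof}

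\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,y=0.9cm]
\draw (0,0) node[left]{$1$} -- (1.5,0) -- (2.2,1) -- (2.8,1);
\draw (0,1) node[left]{$2$} -- (0.5,1) -- (1.2,2) -- (3.4,2) -- (4.4,0) -- (5,0);
\draw (0,2) node[left]{$3$} -- (0.5,2) -- (1.2,1) -- (1.5,1) -- (2.2,0)
      -- (3.4,0) -- (4.4,2) -- (5.4,2);
\foreach \x/\y in {0/0,0/1,0/2,2.8/1,5/0,5.4/2} \fill (\x,\y) circle (2pt);
\begin{scope}[xshift=8.5cm,
  vx/.style={circle,draw,inner sep=0pt,minimum size=15pt}]
\node[vx,fill=black!20] (a)  at (0,2)   {$\alpha$};
\node[vx]               (s)  at (0,1)   {$s$};
\node[vx,fill=black!20] (b)  at (0,0)   {$\beta$};
\node[vx]               (bb) at (1.6,2) {$\beta'$};
\node[vx,fill=black!20] (t)  at (1.6,1) {$t$};
\node[vx]               (aa) at (1.6,0) {$\alpha'$};
\draw (a)--(s)--(b)--(aa)--(t)--(bb)--(a);
\draw (s)--node[above]{$-1$}(t);
\draw[dashed] (a)--(-1,2.3) (b)--(-1,-0.3) (bb)--(2.6,2.3) (aa)--(2.6,-0.3);
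\end{scope}
\end{tikzpicture}
\caption{\label{fig}Left: wires for the graph on $\{1,2,3\}$ whose only edge is $13$. Right: the crossing gadget $\Gamma$, with its black vertices shaded and the attached pieces of wire dashed.}
\end{figure}

Next we remove the crossings. The gadget $\Gamma$ of~\cite{CG14} is the grid with columns $(\alpha,s,\beta)$ and $(\beta',t,\alpha')$ shown in Figure~\ref{fig}. The edge $st$ has weight $-1$, and the other six edges have weight $1$. For a set $R\subseteq\{\alpha,\alpha',\beta,\beta'\}$ of corners, let $\gamma(R)$ be the total weight of the perfect matchings of $\Gamma-R$. This is $0$ if $|R|$ is odd. The remaining cases are as follows.
\[
\begin{array}{l|l|r}
R & \text{perfect matchings of }\Gamma-R & \gamma(R)\\ \hline
\emptyset & \{\alpha\beta',st,\beta\alpha'\},\ \{\alpha\beta',s\beta,t\alpha'\},\ \{\alpha s,\beta't,\beta\alpha'\} & 1\\
\{\alpha,\alpha'\} & \{s\beta,\beta't\} & 1\\
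\{\beta,\beta'\} & \{\alpha s,t\alpha'\} & 1\\
\{\alpha,\alpha',\beta,\beta'\} & \{st\} & -1\\ \hline
\{\alpha,\beta'\} & \{st,\beta\alpha'\},\ \{s\beta,t\alpha'\} & 0\\
\{\alpha',\beta\} & \{st,\alpha\beta'\},\ \{\alpha s,\beta't\} & 0\\
\{\alpha,\beta\}\text{ or }\{\alpha',\beta'\} & \text{none} & 0
\end{array}
\]

\begin{lem}\label{lem:planar}
Given a graph $H$, we can construct in polynomial time a planar bipartite graph $G$ with edge-weights $\pm1$ and a set $T\subseteq V(G)$ such that $D_{2k}(G,T)=Z_k(H)$ for all $k$.
\end{lem}

\begin{proof}
Draw the wires of Lemma~\ref{lem:wires}, and regard wire $v$ as an edge from its left end $p_v$ to its right end $q_v$. Add short pendant edges $a_vp_v$ and $q_vb_v$ that cross nothing, and let $T$ consist of all vertices $a_v$ and $b_v$. Replace every crossing by a copy of $\Gamma$, where the descending wire enters at $\alpha$ and leaves at $\alpha'$, and the ascending wire enters at $\beta$ and leaves at $\beta'$. This cuts each wire into \emph{pieces}, which are edges of the resulting planar graph $G$. Color all copies of $\alpha,\beta,t$ and all vertices $a_v,q_v$ black, and color the rest white. Every piece runs from a white vertex to a black vertex, so this is a proper $2$-coloring.

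Group the matchings counted in $D_{2k}(G,T)$ by their set $N$ of edges outside the gadgets. No gadget vertex may be a defect. The total weight of a group is therefore the product of $\gamma(R)$ over all gadgets, where $R$ is the set of corners that $N$ covers in the gadget. By the table, this product vanishes unless $N$ contains, of each wire, either all pieces or none. Since $p_v$ and $q_v$ must be matched, this leaves two options for each $v$:
\begin{itemize}
\item $N$ contains all pieces of wire $v$, and both $a_v$ and $b_v$ are defects.
\item $N$ contains no piece of wire $v$, and it contains both $a_vp_v$ and $q_vb_v$.
\end{itemize}
There are $2k$ defects, so these sets $N$ correspond bijectively to the $k$-element sets $S\subseteq V(H)$ of vertices that take the first option. By the table again, a gadget contributes $-1$ if both of its wires belong to $S$, and $1$ otherwise. By Lemma~\ref{lem:wires}, the product of these signs is $(-1)^{|E(H[S])|}$. Summing over $S$ gives $Z_k(H)$.
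\end{proof}

Negative weights can be removed in the usual way.

\begin{lem}\label{lem:weights}
Let $G$ be a planar bipartite graph with edge-weights $\pm1$, and let $T\subseteq V(G)$. We can compute $D_d(G,T)$ in polynomial time from values $D_d(G',T)$ for unweighted planar bipartite graphs $G'$.
\end{lem}

\begin{proof}
Let $c$ be the number of negative edges. For $x\in\{0,\ldots,c\}$, obtain an unweighted planar bipartite graph $G_x$ by replacing each negative edge with $x$ internally disjoint paths of length three. The new vertices are not terminals, so a counted matching uses either the middle edge or both outer edges of each such path. In the second case, which holds for at most one of the $x$ paths, the path acts as the original edge. Hence $D_d(G_x,T)$ is the value of $D_d(G,T)$ after changing each weight $-1$ to $x$. This is a polynomial in $x$ of degree at most $c$. We interpolate it and evaluate it at $x=-1$.
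\end{proof}

\subsection{From $\pRestr$ to $\pDef$}

Let $G$ be unweighted and let $T\subseteq V(G)$. For $\ell\geq1$, obtain $G^{\ell}$ by attaching $\ell$ pendant paths of length two, called \emph{legs}, to every terminal. These are the rakes of~\cite{Cur16}, but we place them where defects are allowed rather than where they are forbidden. If $G$ is planar and bipartite, then so is $G^\ell$.

\begin{lem}\label{lem:rakes}
The number $|\DM_d[G^{\ell}]|$ is a polynomial in $\ell$ of degree at most $d$, and its coefficient of $\ell^d$ is $D_d(G,T)$.
\end{lem}

\begin{proof}
A matching of $G^\ell$ arises from three choices. First, choose a matching $M$ of $G$. Second, choose a set $U\subseteq\usat(M)\cap T$ and match each vertex of $U$ into one of its $\ell$ legs. This moves its defect to the tip of that leg. Third, among the other $\ell|T|-|U|$ legs, choose some number $j$ of legs whose two new vertices stay unmatched, and use the outer edge in all remaining legs. The result has $|\usat(M)|+2j$ defects, so
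\[
|\DM_d[G^{\ell}]|=\sum_{j=0}^{\lfloor d/2\rfloor}\ \sum_{M\in\DM_{d-2j}[G]}\ \sum_{U\subseteq\usat(M)\cap T}\ell^{|U|}\binom{\ell|T|-|U|}{j}.
\]
Each summand is a polynomial in $\ell$ of degree at most $|U|+j\leq d-j$. Degree $d$ is reached exactly when $j=0$ and $U=\usat(M)\subseteq T$, and then the summand is $\ell^d$.
\end{proof}

It remains to put the three reductions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ have $n$ vertices; we may assume $2\leq k\leq n$. By Lemma~\ref{lem:clique}, the number of $k$-cliques in $H$ is obtained from $2^{\binom k2}$ values $Z_k(H_F)$, where each $H_F$ has at most $n^2$ vertices. By Lemmas~\ref{lem:planar} and~\ref{lem:weights}, each of these can be computed in polynomial time from values $D_{2k}(G,T)$ for unweighted planar bipartite graphs $G$. By Lemma~\ref{lem:rakes}, we can interpolate $D_{2k}(G,T)$ from the oracle answers $|\DM_{2k}[G^\ell]|$ for $\ell=1,\ldots,2k+1$. All graphs have $n^{\Oh(1)}$ vertices and all numbers have $n^{\Oh(1)}$ bits, with exponents that do not depend on $k$. This proves the first claim.

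In particular, an $f(k)\cdot n^{g(k)}$ time algorithm for $\pDef$, with $g\geq1$, solves $\pClique$ in time $2^{k^2}f(2k)\cdot n^{\Oh(g(2k))}$. The other claims now follow from Theorem~\ref{thm:clique}.
\end{proof}

\section{Apices and formulas}\label{sec:consequences}

We close with two consequences of Theorem~\ref{thm:main}. First, hardness for apex graphs, on which the earlier proof rests, now follows as a corollary, with $k$ in place of $k/\log k$.

\begin{cor}
Counting perfect matchings in $k$-apex graphs is $\sharpWone$-hard. It has no $f(k)\cdot n^{o(k)}$ time algorithm with computable $f$ unless $\pClique$ has one.
\end{cor}

\begin{proof}
As observed in~\cite{Cur16}, joining $k$ new, pairwise non-adjacent vertices to all vertices of a planar graph $G$ gives a $k$-apex graph with $k!\cdot|\DM_k[G]|$ perfect matchings. Now apply Theorem~\ref{thm:main}.
\end{proof}

Second, consider the counting satisfiability hypothesis $\sharpSH$, proposed in~\cite{MIT26} as a replacement for $\sharpETH$. In an equivalent form given there, it says that for no $\varepsilon>0$ can the satisfying assignments of a $3$-CNF formula be counted in time $2^{\Oh(s^{1-\varepsilon})}$, where $s$ is the number of variables plus the number of clauses.

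\begin{cor}
Assuming $\sharpSH$, there is no $0<\varepsilon<1$ such that $\pDef$ can be solved in time $n^{\Oh(k^{1-\varepsilon})}$.
\end{cor}

\begin{proof}
We use the standard reduction to cliques. Take a $3$-CNF formula with $m\geq2$ clauses; we may assume that every variable occurs in it. Split the clauses evenly into $k=\lceil m^{1/3}\rceil$ groups. For each group, create one vertex for every assignment to its variables that satisfies its clauses. Join two vertices from different groups if their assignments agree on all shared variables. This graph has $n=2^{\Oh(m/k)}$ vertices, and its $k$-cliques correspond bijectively to the satisfying assignments of the formula. By Theorem~\ref{thm:main}, an algorithm as in the statement would count them in time $2^{k^2}\cdot n^{\Oh(k^{1-\varepsilon})}=2^{\Oh(m^{1-\varepsilon/3})}$.
\end{proof}

\end{document}
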